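\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the absence of embedded eigenvalues]{A short proof of the absence of embedded eigenvalues for one dimensional ground states of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Collot, Germain and Pacherie: in dimension one, the linearization of a nonlinear Schr\"odinger equation at a ground state has no eigenvalue in its essential spectrum, thresholds included. The proof compares the masses of the two components of an eigenfunction on half-lines, and needs no asymptotic description of solutions.
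\end{abstract}

\maketitle

\section{Introduction}

\subsection{The linearized operator at a ground state}

Let $F \in C^1([0,+\infty),\R)$ with $F(0)=0$, and let $\mu>0$. For a real valued profile $Q$, the function $e^{i\mu t}Q(x)$ solves
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t \Psi + \partial_x^2 \Psi + F(|\Psi|^2)\Psi = 0, \qquad (t,x)\in\R\times\R,
\end{equation}
exactly when
\begin{equation}\label{eqQ}
Q'' - \mu Q + F(Q^2)Q = 0.
\end{equation}
A solution of \eqref{eqQ} is called a \emph{ground state} if it is even and positive, decays exponentially, and satisfies $Q'<0$ on $(0,+\infty)$.

Writing $\Psi = e^{i\mu t}(Q+\varphi)$ and keeping the terms of first order in $\varphi$, one finds that the vector $(\varphi,\bar\varphi)$ is annihilated by $i\partial_t+\mathcal H$, where
\[
\mathcal H = \begin{pmatrix} \partial_x^2-\mu & 0\\ 0 & -\partial_x^2+\mu \end{pmatrix} + V
\]
and
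\[
V = \begin{pmatrix} F(Q^2)+F'(Q^2)Q^2 & F'(Q^2)Q^2\\ -F'(Q^2)Q^2 & -F(Q^2)-F'(Q^2)Q^2 \end{pmatrix}.
\]
For a ground state, $V$ is continuous and even, and $|V|$ is bounded by a multiple of $Q^2$. Hence there are $C,\delta>0$ such that, in operator norm,
\begin{equation}\label{decayV}
|V(x)| \leq C e^{-\delta|x|}.
\end{equation}

\subsection{Embedded eigenvalues of $\mathcal H$}

The essential spectrum of $\mathcal H$ is
\[
\sigma_e(\mathcal H) = (-\infty,-\mu]\cup[\mu,+\infty).
\]
That it contains no eigenvalue is a usual hypothesis in the theory of asymptotic stability, see for instance \cite{BP,BS}. The question of proving it was raised in \cite{CGNT,ES}.

The decay of $V$ is not enough, as observed in \cite{KS}. Indeed, replace $V$ by $\operatorname{diag}(W,-W)$, where $W$ is a large positive bump. Then $\partial_x^2-\mu+W$ has an eigenfunction $f$ with an eigenvalue $\lambda>\mu$, and $(f,0)$ is an embedded eigenfunction of the matrix operator.

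The first results concerned critical and supercritical powers in dimension one \cite{Perelman,KS}, and other cases were treated with numerical assistance in \cite{MS,AS}. Collot, Germain and Pacherie \cite{CGP} then settled the one dimensional problem for general $F$. In higher dimensions, Li and Yang \cite{LY} treated the cubic equation in $\R^3$, and Kim \cite{Kim} excluded embedded eigenvalues other than the thresholds for all energy subcritical and critical powers, in every dimension.

The proofs in \cite{CGP} and \cite{Kim} rest on the pointwise sign of an eigenfunction. A basis of four solutions with prescribed behavior at infinity is constructed by a fixed point argument, which gives the exact decay rate of the eigenfunction and its sign for large $x$. This rate is compared with sharp asymptotics of $Q$ and $Q'$, so that the equations can be integrated from infinity. The sign is then propagated back to the origin, where it produces a contradiction.

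\subsection{Main result}

For $\lambda\in\R$, let
\[
\mathcal E_\lambda = \left\{ \begin{pmatrix} f\\ g\end{pmatrix} \in (L^2(\R,\R))^2 \ : \ \mathcal H \begin{pmatrix} f\\ g\end{pmatrix} = \lambda \begin{pmatrix} f\\ g\end{pmatrix} \right\}.
\]
We give a new proof of the following statement, which is \cite[Theorem 1.1]{CGP}.

\begin{thm}\label{main}
Let $Q$ be a ground state of \eqref{eqQ}. Then $\mathcal E_\lambda=\{0\}$ for every $\lambda\in(-\infty,-\mu]\cup[\mu,+\infty)$.
\end{thm}

The idea is the following. If $\lambda\geq\mu$ and $(f,g)\in\mathcal E_\lambda$, Duhamel's formula shows that $g$ carries only a small fraction of the mass $\int_R^{+\infty}(f^2+g^2)$ when $R$ is large. On the other hand, possibly after a reflection, $g$ carries at least half of this mass for every $R\geq0$. To see this, we look at a minimum of
\[
I(x) = \int_x^{+\infty} (g^2-f^2) \dd y .
\]
At such a point $f+g$ or $f-g$ vanishes, and this Dirichlet condition turns $I$ into the value of a nonnegative quadratic form.

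No pointwise sign is needed. This removes the construction of a basis of solutions, the asymptotics of $Q$ and $Q'$, and the inversion formulas of \cite{CGP}. The thresholds are covered by the same estimate as the other values of $\lambda$.

\subsection{Relation to earlier arguments}

From \cite{CGP} we take the idea that the relevant property of a ground state is that $Q$ and $Q'$ do not vanish on $(0,+\infty)$, and that it should be used at a zero of $(f+g)(f-g)$. Cutting a function at its last zero and inserting it in a nonnegative quadratic form is a step in the radial case of \cite{Kim}. The sign of $\int_\R(g^2-f^2)$ is the Krein signature of the eigenvalue, whose role for embedded eigenvalues is studied in \cite{CPV}. Our two lemmas are classical, and we prove both: the first is the estimate which excludes embedded eigenvalues for scalar operators, and the second is Jacobi's positivity criterion. What is new, as far as we know, is the minimum principle for $I$ in Section \ref{secend} and its use in place of asymptotic analysis.

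\section{Proof of Theorem \ref{main}}

Exchanging $f$ and $g$ maps $\mathcal E_\lambda$ onto $\mathcal E_{-\lambda}$. We may therefore fix $\lambda\geq\mu$ and $(f,g)\in\mathcal E_\lambda$. As $V$ is bounded and continuous, the equation shows that $f,g\in H^2(\R)\cap C^2(\R)$. In particular $f$ and $g$ are bounded.

\subsection{The mass of $g$ near $x=+\infty$}

\begin{lem}\label{small}
There is a constant $K$ such that, for all $R\geq0$,
\[
\int_R^{+\infty} g^2 \dd x \leq K e^{-2\delta R} \int_R^{+\infty} (f^2+g^2) \dd x.
\]
\end{lem}

\begin{proof}
With $k=\sqrt{\lambda-\mu}\geq0$, the second row of the eigenvalue equation reads
\[
g''+k^2g = h, \qquad h = V_{21}f+V_{22}g .
\]
It follows that
\[
g(x) = \int_x^{+\infty} \frac{\sin (k(y-x))}{k}\, h(y) \dd y,
\]
where the kernel is understood as $y-x$ if $k=0$. Indeed, by \eqref{decayV} the right hand side decays exponentially at $+\infty$, and it solves the same equation as $g$. The difference of the two sides is thus a solution of $w''+k^2w=0$ in $L^2(0,+\infty)$, hence zero.

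The kernel is at most $y-x$ in absolute value. For $x\geq R$, the Cauchy--Schwarz inequality and \eqref{decayV} then give
\begin{align*}
g(x)^2 &\leq C^2 \int_x^{+\infty} (y-x)^2 e^{-2\delta y} \dd y \, \int_R^{+\infty} (f^2+g^2) \dd y \\
&= \frac{C^2}{4\delta^3}\, e^{-2\delta x} \int_R^{+\infty} (f^2+g^2) \dd y .
\end{align*}
It remains to integrate over $x\geq R$.
\end{proof}

\subsection{Positivity of $L_+$ and $L_-$}

Let
\[
L_- = -\partial_x^2+\mu-F(Q^2), \qquad L_+ = L_- - 2F'(Q^2)Q^2 .
\]
Equation \eqref{eqQ} shows that $Q\in C^3(\R)$ and $L_-Q=0$. Differentiating it gives $L_+Q'=0$.

\begin{lem}\label{positive}
Let $w\in H^2(\R,\R)$. Then
\begin{itemize}
\item[(i)] $\int_\R w\,L_-w \dd x\geq0$;
\item[(ii)] if $w(a)=0$ for some $a>0$, then $\int_a^{+\infty} w\,L_\pm w \dd x\geq0$ for both signs.
\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be the open interval of integration, and write the operator under consideration as $L=-\partial_x^2+W$, with $W$ bounded. In each case $L\psi=0$ for a function $\psi$ with no zero in $J$, namely $\psi=Q$ for $L_-$ and $\psi=Q'$ for $L_+$. Then $b=\psi'/\psi$ satisfies $b'+b^2=W$ on $J$, so that for $\phi\in C_c^\infty(J)$,
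\[
\int_J (\phi'^2+W\phi^2) \dd x = \int_J (\phi'-b\phi)^2 \dd x \geq 0 .
\]
By density, the left hand side is nonnegative for all $\phi\in H^1_0(J)$. The restriction of $w$ to $J$ belongs to this space, and for $\phi=w$ the left hand side equals $\int_J w\,Lw \dd x$ by integration by parts.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}\label{secend}

Set $u=f+g$ and $v=f-g$. The difference and the sum of the two rows of the eigenvalue equation are $L_+u=-\lambda v$ and $L_-v=-\lambda u$. Therefore
\begin{equation}\label{key}
u\,L_+u = v\,L_-v = -\lambda uv = \lambda\,(g^2-f^2).
\end{equation}
Recall that $\lambda>0$ and $I(x)=\int_x^{+\infty}(g^2-f^2)\dd y$.

By \eqref{key} and Lemma \ref{positive} (i), the integral of $g^2-f^2$ over $\R$ is nonnegative. The same is then true over at least one of $(-\infty,0)$ and $(0,+\infty)$. Since $V$ is even, $\mathcal E_\lambda$ is invariant under $x\mapsto-x$, and we may assume that $I(0)\geq0$.

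We claim that
\begin{equation}\label{half}
I(x)\geq0 \qquad \text{for all } x\geq0 .
\end{equation}
Otherwise, as $I(0)\geq0$ and $I$ tends to $0$ at $+\infty$, the function $I$ would reach a negative minimum over $[0,+\infty)$ at some $a>0$. At this point,
\[
0=I'(a)=u(a)v(a).
\]
By \eqref{key},
\[
\lambda I(a) = \int_a^{+\infty} u\,L_+u \dd x = \int_a^{+\infty} v\,L_-v \dd x .
\]
Lemma \ref{positive} (ii) applies to the first integral if $u(a)=0$, and to the second if $v(a)=0$. Either way $I(a)\geq0$, a contradiction which proves \eqref{half}.

Combining \eqref{half} with Lemma \ref{small}, we obtain for all $R\geq0$
\[
\int_R^{+\infty} (f^2+g^2) \dd x \leq 2\int_R^{+\infty} g^2 \dd x \leq 2Ke^{-2\delta R} \int_R^{+\infty} (f^2+g^2) \dd x .
\]
Choose $R$ such that $2Ke^{-2\delta R}<1$. Then $f=g=0$ on $[R,+\infty)$, and hence on $\R$ by uniqueness for linear ordinary differential equations. \qed

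\end{document}
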